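\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\oR}{\mathbb R}
\newcommand{\oC}{\mathbb C}
\newcommand{\oK}{\mathbb K}
\newcommand{\PR}{\oR[x]}
\newcommand{\PC}{\oC[x]}
\newcommand{\PK}{\oK[x]}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\Large\bf A short proof of the semidefinite characterization of
zero-dimensional real radical ideals}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lasserre, Laurent and Rostalski showed that the real radical of an ideal
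with finitely many real zeros is generated by the kernel of a suitable
truncated moment matrix, that a rank condition certifies this, and that the
condition is met at all large orders. We give a short proof of their
theorem. It consists in checking that two ideals are real: the ideal
generated by the kernel of a flat moment matrix, and an ideal of polynomials
annihilated by all feasible linear forms of large order. The only result
quoted is the Real Nullstellensatz, on which the earlier proofs also rely.
Flat extension theorems, representing measures, Gr\"obner bases and sum of
squares certificates are not used. The two original rank conditions merge
into a single weaker one, and the versions for inequalities and for complex
zeros follow as corollaries.

\medskip\noindent
{\bf AMS:} 14P05 13J30 44A60 90C22
\end{abstract}

\section{Introduction}

A system of polynomial equations may have few real solutions and a great
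many complex ones, so one would like to reach the real solutions directly.
For $\oK=\oR$ or $\oC$, write $\PK=\oK[x_1,\ldots,x_n]$ and let $\PK_s$ be
the space of polynomials of degree at most $s$. The zero set in $\oK^n$ of an
ideal $I\subseteq\PK$ is $V_\oK(I)$, and the vanishing ideal of a set
$W\subseteq\oK^n$ is $I(W)$. Lasserre, Laurent and Rostalski \cite{LLR}
proved that the real radical ideal $I(V_\oR(I))$ can be read off from a
solution of a semidefinite program whenever $V_\oR(I)$ is finite. This paper
gives a simpler proof of that theorem.

\head{Motivation.}
The theorem is a statement about ranks and kernels of matrices. It has two
main parts, a stopping criterion and a termination statement, and in
\cite{LLR} each has its own machinery. The criterion is derived from two
theorems of Curto and Fialkow \cite{CF}, on flat extensions and on
representing measures. For termination, one takes a Gr\"obner basis of
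$I(V_\oR(I))$ and, for each of its elements $g$, a certificate
$g^{2r}+\sigma\in I$ with $\sigma$ a sum of squares. The certificate is
carried into the kernel of a truncated moment matrix by two lemmas, which say
that within certain degree limits this kernel behaves like an ideal and like
a real radical ideal. Division by the Gr\"obner basis then gives the rank
condition. Most of these steps disappear if one works with true ideals from
the start.

\head{Related literature.}
The later treatments known to us keep the plan of \cite{LLR}; see the survey
\cite{LR}, the border basis version \cite{LLMRT} and the recent toric version
of Baumbach and Bender \cite{BB}. Explicit certificates are likewise the tool
of Baldi and Mourrain \cite{BM1} in positive dimension and of Nie \cite{Nie}
for the dual hierarchy. In \cite{BM2}, Baldi and Mourrain treat general
quadratic modules. They describe the polynomials that are nonnegative on all
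feasible forms of large order, and they characterize flat truncation.

The theorems of Curto and Fialkow have themselves received shorter proofs,
by Laurent \cite{Lau}, Schweighofer \cite{Sch}, and Laurent and Mourrain
\cite{LM}. The most direct one that we know is the truncated
Gelfand--Naimark--Segal (GNS) construction, which attaches commuting
symmetric operators to a flat moment matrix and obtains a measure by
diagonalizing them; see Pironio, Navascu\'es and Ac\'{\i}n \cite{PNA} and
L\'opez Quijorna \cite{LQ}.

\head{Our contribution.}
Let $I=\langle h_1,\ldots,h_m\rangle\subseteq\PR$, where, to exclude trivial
cases, the $h_j$ are nonconstant. Put
\[
V:=V_\oR(I),\qquad d_j:=\lceil\deg(h_j)/2\rceil,\qquad d:=\max_j d_j .
\]
A linear form $L$ on $\PR_{2t}$ has \emph{moment matrices}
$M_s(L):=(L(x^{\alpha+\beta}))_{|\alpha|,|\beta|\le s}$ for $s\le t$, and a
linear form on $\PR$ has an infinite moment matrix $M(L)$. Their kernels are
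regarded as spaces of polynomials. For $t\ge d$, let $K_t$ be the convex set
of linear forms $L$ on $\PR_{2t}$ such that
\[
L(1)=1,\qquad M_t(L)\succeq0,\qquad
L(h_jq)=0\quad (j\le m,\ q\in\PR_{2(t-d_j)}).
\]
In the coordinates $y_\alpha=L(x^\alpha)$ this is the set $K_t^\oR$ of
\cite{LLR}.

\begin{theorem}\label{main}
\leavevmode
\begin{description}
\item[(i)] Let $V$ be finite, and let $L$ be a linear form on $\PR$ that
vanishes on $I$ and has $M(L)\succeq0$. Then $\Ker M(L)$ is a real radical
ideal containing $I(V)$, and $\rank M(L)\le|V|$. Equality holds if and only
if $\Ker M(L)=I(V)$, and this happens for some such $L$.

\item[(ii)] Let $L$ maximize $\rank M_t(L)$ over $K_t$. Suppose that
$\rank M_s(L)=\rank M_e(L)$ for some integers $e,s$ with
\begin{equation}\label{range}
0\le e<s\le t,\qquad e+2d\le s+t .
\end{equation}
Then $I(V)=\langle\Ker M_s(L)\rangle$. Moreover,
$\Ker M_s(L)=I(V)\cap\PR_s$ and $\rank M_s(L)=|V|$.

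\item[(iii)] If $V$ is empty, then $K_t$ is empty for all large $t$. If $V$
is finite and nonempty, fix any $s>e\ge|V|-1$. Then, for all large $t$,
every $L\in K_t$ satisfies $\rank M_s(L)=\rank M_e(L)$.
\end{description}
\end{theorem}

The three parts contain Propositions 1.1, 4.4 and 4.6 of \cite{LLR}. The
rank conditions considered there are $e=s-1$ with $2d\le s\le t$, and $e=s-d$
with $d\le s\le t$. Both satisfy \eqref{range}.

All three parts come from one principle: a real ideal that contains $I$
contains $I(V)$. For (i) it is applied to $\Ker M(L)$, essentially as in
\cite{LLR}. A truncated kernel is not an ideal, so (ii) and (iii) need a
substitute. For (ii) we take the annihilator of a vector under the GNS
operators. For (iii) we consider all orders at once, and take the polynomials
$f$ such that each multiple of $f$ is annihilated by all of $K_t$ when $t$ is
large. Both sets are ideals by their definition, and both are real because a
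vanishing sum of nonnegative numbers has vanishing terms.

\head{Further discussion.}
The operators in Proposition \ref{flat} are those of the GNS construction,
and Lemma \ref{maxrank} comes from \cite{LLR}; we include the proofs. The
conclusions of Propositions \ref{flat} and \ref{eventual} are known in
substance, see \cite{CF,Sch,BM2} and \cite{LLR,LLMRT,BM1} respectively. In
particular, flatness is already exploited above degree $2s$ in \cite{BM2}.

What we have not found elsewhere is the route. Even if the GNS construction
is inserted into the known proof, one still has to produce a measure, relate
its atoms to the kernel and to $V$, and then go through the whole termination
argument described above. Here the work on the operators ends once they
commute, and a single identity $L(q^2)=L(h_jq)$ replaces the two separate
arguments of \cite{LLR} for the two rank conditions. Termination takes two
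short paragraphs, without certificates, lemmas on truncated ideals, or
division.

By \eqref{range}, once $t\ge2d-1$ any two equal consecutive ranks certify
the real radical. The next example shows that $s+t$ cannot be replaced by
$s+t+1$.

\begin{example}
Let $n=1$ and let $I$ be generated by $x^4-1$, $x^4-x^2$, $x^4+x-1$ and
$x^4+x^3-1$. Then $d=2$ and $V=\emptyset$. The only element of $K_2$ is
$L(f)=\frac12(f(1)+f(-1))$, and $\rank M_2(L)=\rank M_1(L)=2\ne|V|$. Here
$e=1$ and $s=t=2$, so $e+2d=s+t+1$.
\end{example}

\head{Contents of the paper.}
Sections \ref{secideal} and \ref{secmom} collect the facts needed about
ideals and moment matrices, and end with the proof of part (i). Section
\ref{secmain} proves parts (ii) and (iii), and then deduces the versions for
inequalities and for complex zeros.

\section{Preliminaries on Real Ideals}\label{secideal}

An ideal $J\subseteq\PR$ is \emph{real}, or \emph{real radical}, if
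$f_1^2+\cdots+f_r^2\in J$ implies $f_1,\ldots,f_r\in J$.

\begin{theorem}[{Real Nullstellensatz, \cite[Thm.~4.1.4]{BCR}}]\label{RN}
An ideal $J\subseteq\PR$ is real if and only if $J=I(V_\oR(J))$.
\end{theorem}

Since $I\subseteq J$ implies $V_\oR(J)\subseteq V$, we obtain the principle
announced above:
\begin{equation}\label{principle}
\text{every real ideal that contains $I$ contains $I(V)$.}
\end{equation}

\begin{lemma}\label{interp}
Every function from a finite nonempty set $W\subseteq\oK^n$ to $\oK$ is given
by a polynomial of degree at most $|W|-1$. For any $W\subseteq\oK^n$ we have
$\dim\PK/I(W)=|W|$, where both sides may be $\infty$.
\end{lemma}

\begin{proof}
If $W$ is finite, the indicator function of a point of $W$ is a product of
$|W|-1$ affine functions. If $W$ is infinite, apply this to its finite
subsets.
\end{proof}

\section{Preliminaries on Moment Matrices}\label{secmom}

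Call a linear form $L$ on $\PR_{2t}$ \emph{positive} if $M_t(L)\succeq0$,
that is, if $L(p^2)\ge0$ for all $p\in\PR_t$. Let $L$ be positive and write
$N_s=N_s(L):=\Ker M_s(L)$ for $s\le t$. By the Cauchy--Schwarz inequality,
for $p\in\PR_s$,
\begin{equation}\label{CS}
p\in N_s\iff L(p^2)=0\iff L(pq)=0\ \text{ for all }q\in\PR_t .
\end{equation}
So for $e\le s$ we have $N_e=N_s\cap\PR_e$, and $\PR_e/N_e$ is a subspace of
$\PR_s/N_s$. Comparing dimensions,
\begin{equation}\label{rank}
\rank M_s(L)=\rank M_e(L)\iff\PR_s=\PR_e+N_s .
\end{equation}

\begin{lemma}\label{maxrank}
If $L$ maximizes $\rank M_t(L)$ over $K_t$, then $N_t(L)\subseteq I(V)$.
\end{lemma}

\begin{proof}
For $v\in V$, the form $L'(f):=\frac12(L(f)+f(v))$ lies in $K_t$, and
$N_t(L')=\{p\in N_t(L)\mid p(v)=0\}$ by \eqref{CS}. By maximality this space
is all of $N_t(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
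The set $J:=\Ker M(L)=\{f\mid L(fg)=0\text{ for all }g\in\PR\}$ is an ideal
containing $I$. If $\sum_lf_l^2\in J$, then $\sum_lL(f_l^2)=0$, so every
$L(f_l^2)$ is zero and $f_l\in J$ by Cauchy--Schwarz. Thus $J$ is real, and
$I(V)\subseteq J$ by \eqref{principle}. Hence
\[
\rank M(L)=\dim\PR/J\le\dim\PR/I(V)=|V|,
\]
with equality exactly when $J=I(V)$. This is the case for
$L(f)=\sum_{v\in V}f(v)$.
\end{proof}

\section{The semidefinite characterization via two real ideals}
\label{secmain}

\subsection{Certifying the real radical $I(V_\oR(I))$}

We write $\PR_kN_s$ for the linear span of the products $gp$ with
$g\in\PR_k$ and $p\in N_s$.

\begin{proposition}\label{flat}
Let $L$ be a positive form on $\PR_{2t}$ with $\rank M_s(L)=\rank M_e(L)$,
where $0\le e<s\le t$. Then $J:=\langle N_s\rangle$ is a real ideal,
\[
\PR=\PR_e+J,\qquad J\cap\PR_s=N_s,
\]
and $L$ vanishes on $J\cap\PR_{s+t}$.
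\end{proposition}

\begin{proof}
Give $H:=\PR_s/N_s$ the inner product $([p],[q]):=L(pq)$. By \eqref{rank},
every class has a representative in $\PR_e\subseteq\PR_{s-1}$. For
$p,q\in\PR_{s-1}$,
\[
([x_ip],[q])=([p],[x_iq]),\qquad ([x_ip],[x_jq])=([x_jp],[x_iq]).
\]
By the first identity, $[p]=0$ implies $[x_ip]=0$, and the resulting operator
$X_i:[p]\mapsto[x_ip]$ on $H$ is symmetric. By the second, the $X_i$ commute.
Define
\[
\varphi:\PR\to H,\qquad\varphi(f):=f(X_1,\ldots,X_n)[1].
\]
The kernel of $\varphi$ is an ideal, and it is real because
\[
\Big(\varphi\Big(\sum_lf_l^2\Big),[1]\Big)=\sum_l\|\varphi(f_l)\|^2 .
\]
Multiplying by one variable at a time shows that $\varphi(p)=[p]$ for
$p\in\PR_s$. Hence $\Ker\varphi\cap\PR_s=N_s$ and $\PR=\PR_e+\Ker\varphi$.

It remains to identify $\Ker\varphi$. Multiplying $\PR_s=\PR_{s-1}+N_s$ by
$\PR_k$ gives $\PR_{s+k}=\PR_{s+k-1}+\PR_kN_s$, so by induction
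\begin{equation}\label{lower}
\PR_{s+k}=\PR_s+\PR_kN_s\qquad(k\ge0).
\end{equation}
The ideal $\Ker\varphi$ contains the second summand and meets the first in
$N_s$. Therefore $\Ker\varphi\cap\PR_{s+k}=\PR_kN_s$ for all $k$. This shows
that $\Ker\varphi=J$. It also shows that $J\cap\PR_{s+t}=\PR_tN_s$, on which
$L$ vanishes by \eqref{CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Apply Proposition \ref{flat}. For $j\le m$, choose $q\in\PR_e$ with
$q-h_j\in J$. The polynomial $q^2-h_jq$ lies in $J$ and has degree at most
$\max(2e,e+2d)\le s+t$. Hence
\[
L(q^2)=L(h_jq)=0,
\]
where the second equality holds because $e\le s+t-2d\le2(t-d_j)$. So
$q\in N_s$, and $h_j\in J$. The real ideal $J$ thus contains $I$, and by
\eqref{principle} it contains $I(V)$. Lemma \ref{maxrank} gives the reverse
inclusion. Finally, $N_s=J\cap\PR_s$ and $\PR_s/N_s\cong\PR/J=\PR/I(V)$,
which has dimension $|V|$.
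\end{proof}

\begin{remark}\label{remW}
In Proposition \ref{flat} we have $J=I(W)$ for the set $W:=V_\oR(J)$, and
$|W|=\rank M_s(L)$, by Theorem \ref{RN} and Lemma \ref{interp}. In the proof
just given, the conditions $L\in K_t$ and \eqref{range} yield $W\subseteq V$,
while maximality of the rank is used only for $V\subseteq W$.
\end{remark}

\subsection{Reaching the rank condition}

\begin{proposition}\label{eventual}
Fix $s\ge0$. For all large $t$, every $L\in K_t$ satisfies
$I(V)\cap\PR_s\subseteq N_s(L)$.
\end{proposition}

\begin{proof}
Call $f\in\PR$ \emph{eventually null} if there is a $t_0$ such that $L(f)=0$
for all $t\ge t_0$ and all $L\in K_t$. Such polynomials form a vector space,
so
\[
J_\infty:=\{f\in\PR\mid fg\text{ is eventually null for each }g\in\PR\}
\]
is an ideal. It contains the $h_j$ by the definition of $K_t$. Suppose that
$\sum_lf_l^2\in J_\infty$. For large $t$ and all $L\in K_t$, the nonnegative
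numbers $L(f_l^2)$ have sum zero, so by \eqref{CS} we have $L(f_lg)=0$ as
soon as also $t\ge\deg g$. Thus $f_l\in J_\infty$, and $J_\infty$ is real.

By \eqref{principle}, $I(V)\subseteq J_\infty$. In particular $f^2$ is
eventually null for each $f\in I(V)$. Apply this to a basis of the
finite-dimensional space $I(V)\cap\PR_s$ and use \eqref{CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Let $t$ be large and $L\in K_t$. If $V=\emptyset$, then $1\in I(V)$, and
Proposition \ref{eventual} gives the contradiction $L(1)=0$. Otherwise, by
Lemma \ref{interp}, each $p\in\PR_s$ agrees on $V$ with some $q\in\PR_e$, and
$p-q\in N_s$ by Proposition \ref{eventual}. Now use \eqref{rank}.
\end{proof}

This completes the proof of Theorem \ref{main}. The rest of the section
derives the variants treated in \cite{LLR}.

\subsection{Characterizing the ideal $I(V_\oR(I)\cap S)$}

Let $S\subseteq\oR^n$ be defined by finitely many further conditions
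$h_j\ge0$ ($j>m$), and in this subsection let $d$ be the maximum of $d_j$
over all $j$. Let $K_{t,S}$ consist of those $L\in K_t$ with $L(h_jp^2)\ge0$
for all $j>m$ and $p\in\PR_{t-d_j}$. Since $K_{t,S}\subseteq K_t$, Theorem
\ref{main} (iii) applies to it. The criterion \cite[Prop.~4.5 (ii)]{LLR}
reads as follows.

\begin{corollary}
Let $L$ maximize $\rank M_t(L)$ over $K_{t,S}$. If
$\rank M_s(L)=\rank M_{s-d}(L)$ for some $d\le s\le t$, then
$I(V\cap S)=\langle\Ker M_s(L)\rangle$.
\end{corollary}

\begin{proof}
By Remark \ref{remW}, $J:=\langle N_s\rangle$ equals $I(W)$ for a finite set
$W\subseteq V$. The proof of Lemma \ref{maxrank}, with $v\in V\cap S$, gives
$J\subseteq I(V\cap S)$. So it suffices to show that $W\subseteq S$. Let
$w\in W$ and $j>m$. As $\PR=\PR_{s-d}+J$, some $p\in\PR_{s-d}$ equals $1$ at
$w$ and $0$ on the rest of $W$. Then $(h_j-h_j(w))p^2\in J\cap\PR_{2s}$, so
Proposition \ref{flat} gives $h_j(w)L(p^2)=L(h_jp^2)\ge0$. Since $p\notin J$,
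we have $L(p^2)>0$, and therefore $h_j(w)\ge0$.
\end{proof}

\begin{remark}
As noted in \cite[Rem.~4.9]{LLR}, termination needs only $V\cap S$ to be
finite, provided that all products of distinct defining inequalities are
added to the list $h_j$ ($j>m$). As there, one uses Stengle's theorem
\cite{St}: for $f\in I(V\cap S)$ there are $r\ge1$ and sums of squares
$\sigma_j$ with $f^{2r}+\sigma_0+\sum_{j>m}\sigma_jh_j\in I$. Define
$J_\infty$ with $K_{t,S}$ in place of $K_t$; it is again real and contains
$I$. By positivity $f^{2r}$ is eventually null, so $f^r\in J_\infty$, and
$f\in J_\infty$ by Theorem \ref{RN}. Hence Proposition \ref{eventual} and
Theorem \ref{main} (iii) hold for $V\cap S$ and $K_{t,S}$.
\end{remark}

\subsection{Characterizing the radical $I(V_\oC(I))$}

Now let $I\subseteq\PC$ be generated by nonconstant $h_1,\ldots,h_m$, and put
$V:=V_\oC(I)$. For a linear form $L$ on $\oC[x,\bar x]_{2t}$ with
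$L(\bar f)=\overline{L(f)}$, let $M_s^{2\oC}(L)$ and $M_s^\oC(L)$ be the
matrices of the Hermitian form $L(\bar pq)$ on $\oC[x,\bar x]_s$ and on
$\PC_s$. Let $K_t^{2\oC}$ be the set of such $L$ with $L(1)=1$,
$M_t^{2\oC}(L)\succeq0$, and $L(h_jq)=0$ for all $j$ and all
$q\in\oC[x,\bar x]_{2(t-d_j)}$. The next statement contains
\cite[Props.~4.11 and 4.12]{LLR}.

\begin{corollary}
\leavevmode
\begin{description}
\item[(i)] Let $L$ maximize $\rank M_t^{2\oC}(L)$ over $K_t^{2\oC}$. If
$\rank M_s^{2\oC}(L)=\rank M_e^\oC(L)$ with $e,s$ as in \eqref{range}, then
$I(V)=\langle\Ker M_s^\oC(L)\rangle$ in $\PC$.
\item[(ii)] If $V$ is empty, then $K_t^{2\oC}$ is empty for all large $t$. If
$V$ is finite and nonempty and $s>e\ge|V|-1$, then for all large $t$ every
$L\in K_t^{2\oC}$ satisfies $\rank M_s^{2\oC}(L)=\rank M_e^\oC(L)$.
\end{description}
\end{corollary}

\begin{proof}
Write $x=u+iv$, so that $\oC[x,\bar x]_k=\oC[u,v]_k$ for all $k$. The real
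and imaginary parts of $h_j$ have the same degree as $h_j$, and together they
define $V$ in $\oR^{2n}$. Restriction to $\oR[u,v]_{2t}$ identifies
$K_t^{2\oC}$ with the set $K_t$ of these real polynomials, and
$\Ker M_s^{2\oC}(L)$ is the complex span of $N_s$.

(i) The ranks of $M_e^{2\oC}(L)$ and $M_s^\oC(L)$ lie between those of
$M_e^\oC(L)$ and $M_s^{2\oC}(L)$, so all four are equal. By Theorem
\ref{main} (ii), $\Ker M_s^{2\oC}(L)$ consists of the elements of
$\oC[x,\bar x]_s$ that vanish on $V$. Its intersection with $\PC_s$ is
$N:=\Ker M_s^\oC(L)$, so $N=I(V)\cap\PC_s$. As in \eqref{rank} and
\eqref{lower}, we have $\PC_s=\PC_e+N$ and then $\PC=\PC_s+\langle N\rangle$.
Intersecting with $I(V)$ gives $I(V)=\langle N\rangle$.

(ii) The empty case is part of Theorem \ref{main} (iii). Otherwise each
element of $\oC[x,\bar x]_s$ agrees on $V$ with an element of $\PC_e$, by
Lemma \ref{interp}. For large $t$, Proposition \ref{eventual} then gives
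$\oC[x,\bar x]_s=\PC_e+\Ker M_s^{2\oC}(L)$, which is the asserted equality of
ranks.
\end{proof}

\section{Concluding Remarks}

We have derived the semidefinite characterization from the fact that a real
ideal is a vanishing ideal. For the criterion alone, the spectral theorem
could replace this fact: if $[1]=\sum_{w\in W}u_w$ is the decomposition of
$[1]$ into nonzero joint eigenvectors of the $X_i$, with $X_iu_w=w_iu_w$,
then $\varphi(f)=\sum_wf(w)u_w$ and so $\Ker\varphi=I(W)$.

For termination, every proof must use or reprove a form of the Real
Nullstellensatz. Indeed, let $I$ be a proper real ideal and let $A_t$ be the
image of $\PR_t$ in $\PR/I$, with any norm. The convex hull of the squares of
the unit vectors of $A_t$ is compact and, as $I$ is real, does not contain
$0$. A linear form on $A_{2t}$ that is positive on this set gives, after
scaling, an element of $K_t$. Thus Theorem \ref{main} (iii) implies that
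every proper real ideal has a real zero.

Like the statements of \cite{LLR}, Theorem \ref{main} gives no bound on the
order $t$ at which the rank condition is reached. For such a bound one should
return to the certificates of the original proof and estimate their degrees.

\end{document}
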